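# Fluctuations of mean values of multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean value theorems of Wirsing, Halász and Ruzsa admit no rate of convergence that is uniform in the function. We prove that they admit uniform bounds for the number of fluctuations, and we determine the optimal ones. If the prime values lie in a set of angle less than $\pi/2$ whose convex hull has perimeter $\ell$, the mean changes by $\varepsilon$ at most $O(\varepsilon^{-2\pi/(2\pi-\ell)})$ times. For the modulus of the mean of an arbitrary function bounded by 1, the bound is $O(\varepsilon^{-\pi/(\pi-2)})$. For the frequency of a value of a group-valued function, it is $\exp O(\varepsilon^{-2})$.

**Keywords.** Multiplicative functions, Wirsing's theorem, jump inequalities, variation norms, power residues.

**AMS Classification.** Primary 11N56; Secondary 11K65, 11N37, 11N64.

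**Contents.** 1. Introduction and statement of results. 2. Applications. 3. Proof of Theorems 1.1 and 1.2. 4. Proof of Theorem 1.3. 5. Proofs of the corollaries.

## 1. Introduction and statement of results

Let $\mathcal M$ be the class of multiplicative functions $f$ with $|f|\le1$, and put
$$m(x;f):=\frac1x\sum_{n\le x}f(n)\qquad(x\ge1).$$
Three classical theorems assert convergence without any assumption on the distribution of the numbers $f(p)$. Wirsing [20] proved that $m(x;f)$ has a limit whenever $f\in\mathcal M$ is real. It follows from the theorem of Halász [7] that $|m(x;f)|$ has a limit for every $f\in\mathcal M$. Ruzsa [17] showed that, if $f$ is multiplicative with values in an abelian group $G$, then the frequency
$$\nu(x;f,\gamma):=\frac1x\,\#\{n\le x:f(n)=\gamma\}$$
has a limit for every $\gamma\in G$.

None of these statements holds with a uniform rate. For instance, if $f$ is completely multiplicative with $f(p)=1$ for $p\le y$ and $f(p)=-1$ for $p>y$, then $m(y;f)$ is close to 1 while the limit is 0. The known effective results therefore involve sums over primes that depend on $f$. This is so for the upper bounds of Halász [8], Montgomery [15], Hall & Tenenbaum [12] and Hall [11], and for the asymptotic formulae of Indlekofer [13] and Tenenbaum [19].

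The same obstacle arises for martingales and for ergodic averages. Since the work of Lépingle [14] and Bourgain [1], it is overcome there by counting fluctuations. Given a function $\varphi$ of a real variable, call $[x,y]$ an *$\varepsilon$-jump* if $|\varphi(y)-\varphi(x)|\ge\varepsilon$. Let $J(\varepsilon;\varphi)$ be the supremum of the number of $\varepsilon$-jumps with disjoint interiors. If this is finite for every $\varepsilon>0$, then $\varphi$ converges at infinity.

We ask whether $J(\varepsilon;\cdot)$ is bounded independently of $f$ in the three theorems above, and what the best bound is. As far as we know, this question has not been treated in the literature.

The closest earlier results are the Lipschitz estimates of Elliott [2], Granville & Soundararajan [6], and Granville, Harper & Soundararajan [4]. In their strongest form, they bound $|m(x;f)|-|m(x/w;f)|$ by $(\log 2w/\log x)^{1-2/\pi}$, up to logarithmic losses. This restricts the oscillations within a range $[x,x^2]$. It gives no bound for their total number, since the same oscillations remain allowed in each of infinitely many such ranges.

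We settle the question in all three cases. Call a compact subset $S$ of the closed unit disc *admissible* if it has at least two points and if, for some $A>0$,
$$|1-z|\le A(1-\Re z)\qquad(z\in S).\tag{1·1}$$
In the terminology of [5], this says that the angle of $S$ is less than $\pi/2$. Let $\mathcal M(S)$ be the set of $f\in\mathcal M$ with $f(p)\in S$ for all $p$. Let $\ell(S)$ be the perimeter of the convex hull of $S$, a segment being counted twice, and put
$$\kappa(S):=1-\frac{\ell(S)}{2\pi}\in\,]0,1[.$$

**Theorem 1.1.** *Let $S$ be admissible. Uniformly for $f\in\mathcal M(S)$ and $0<\varepsilon\le1$, we have*
$$J\big(\varepsilon;m(\cdot\,;f)\big)\ll_S\varepsilon^{-1/\kappa(S)}.\tag{1·2}$$
*Moreover, there is a completely multiplicative $f\in\mathcal M(S)$ for which the two sides have the same order as $\varepsilon\to0$.*

*Remarks.* (i) In Wirsing's case $S=[-1,1]$, the exponent is $\pi/(\pi-2)=2.7519\ldots$ For $S=[0,1]$, it is $\pi/(\pi-1)=1.4669\ldots$

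(ii) Given any $x_0<x_1<\dots<x_N$ with $N\ge C(S)\varepsilon^{-1/\kappa(S)}$, the mean is therefore constant to within $\varepsilon$ on one of the intervals $[x_{j-1},x_j]$.

Without (1·1), the mean may rotate indefinitely, as it does for $f(n)=n^i$. Its modulus still obeys the bound of the real case.

**Theorem 1.2.** *Uniformly for $f\in\mathcal M$ and $0<\varepsilon\le1$, we have*
$$J\big(\varepsilon;|m(\cdot\,;f)|\big)\ll\varepsilon^{-\pi/(\pi-2)}.\tag{1·3}$$
*This order is attained by a completely multiplicative function with values $\pm1$.*

In Ruzsa's theorem the answer is no longer a power of $\varepsilon$.

**Theorem 1.3.** *There are absolute constants $c_1,c_2>0$ such that, for all sufficiently small $\varepsilon>0$,*
$$e^{c_1/\varepsilon^2}\le\sup_{G,f,\gamma}J\big(\varepsilon;\nu(\cdot\,;f,\gamma)\big)\le e^{c_2/\varepsilon^2}.\tag{1·4}$$
*The supremum is over all abelian groups $G$, all multiplicative $f:\mathbb N\to G$ and all $\gamma\in G$.*

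The main step towards (1·2) and (1·3) is Proposition 3.4. It is a Lipschitz estimate with the critical exponent whose constants are *summable* over the dyadic scales of the increment. This is what removes all logarithmic losses.

Its proof uses Halász's method in Montgomery's form [15], and a version of Gallagher's lemma [3] due to Tenenbaum [19]. The application of that method to differences, and the comparison of Euler products at two points, come from [6]. The role of the perimeter and the shape of the extremal functions go back to [16], [12] and [11]. The use of translates in the dual group in Lemma 4.1 is in the spirit of [9] and [17].

**Notation.** The letter $p$ denotes a prime. We write $\langle\tau\rangle:=1+|\tau|$ and $\omega(\tau):=\log\log(3+|\tau|)$. The Laplace transform of $\varphi$ is $\widehat\varphi(s):=\int_0^\infty\varphi(u)e^{-su}\,du$.

## 2. Applications

For $t\ge1$, the $t$-variation of a function on $[1,\infty[$ is
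$$\operatorname{Var}_t\varphi:=\sup_{x_0<\dots<x_N}\Big(\sum_{1\le j\le N}|\varphi(x_j)-\varphi(x_{j-1})|^t\Big)^{1/t}.$$

**Corollary 2.1.** *Let $S$ be admissible. If $t>1/\kappa(S)$, then $\operatorname{Var}_t m(\cdot\,;f)\ll_{S,t}1$ for all $f\in\mathcal M(S)$. If $t\le1/\kappa(S)$, this variation is infinite for some $f\in\mathcal M(S)$. The same holds for $|m(\cdot\,;f)|$ on $\mathcal M$, with threshold $\pi/(\pi-2)$.*

Next, let $k\ge2$ and let $P\equiv1\pmod k$ be prime. Write $x\varrho_k(x;P)$ for the number of $n\le x$ that are non-zero $k$-th powers modulo $P$.

**Corollary 2.2.** *Put $\kappa_k:=1-(k/\pi)\sin(\pi/k)$. For $\varepsilon$ sufficiently small in terms of $k$, we have*
$$\sup_PJ\big(\varepsilon;\varrho_k(\cdot\,;P)\big)\asymp_k\varepsilon^{-1/\kappa_k}.$$

In particular, whatever the prime modulus, the proportion of quadratic residues in $[1,x]$ crosses the interval $[\frac12-\varepsilon,\frac12+\varepsilon]$ at most $O(\varepsilon^{-\pi/(\pi-2)})$ times.

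The choice $S=\{0,1\}$ in Theorem 1.1 gives at once a statement on the sieve.

**Corollary 2.3.** *For every set $\mathcal P$ of primes, the proportion of integers up to $x$ with no prime factor in $\mathcal P$ has $O(\varepsilon^{-\pi/(\pi-1)})$ disjoint $\varepsilon$-jumps. The implied constant is absolute, and this order is attained for some $\mathcal P$.*

Finally, Theorem 1.2 controls the symmetrised distribution of an arbitrary additive function.

**Corollary 2.4.** *Let $h$ be a real additive function, and let $\Psi$ be the Fourier transform of a finite complex measure $\mu$ on $\mathbb R$. For $t>\pi/(\pi-2)$, the function*
$$x\mapsto\frac1{x^2}\sum_{n,n'\le x}\Psi\big(h(n)-h(n')\big)$$
*has $t$-variation $\ll_t\|\mu\|$, uniformly in $h$.*

## 3. Proof of Theorems 1.1 and 1.2

### 3·1. Lemmas

For $f\in\mathcal M$, put $\sigma(u)=\sigma(u;f):=m(e^u;f)$ if $u\ge0$, and $\sigma(u):=0$ if $u<0$. For $u\ge0$, the total variation of $\sigma$ on $]-\infty,u]$ is at most $2u+1$, and
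$$|\sigma(u)-\sigma(u-h)|\le2h+e^{-u}\qquad(h>0).\tag{3·1}$$
Define
$$D(a,b;\tau):=\sum_{a<\log p\le b}\frac{1-\Re\{f(p)p^{-i\tau}\}}p,\qquad D(b;\tau):=D(0,b;\tau),$$
$$E^*(u):=\min_{\tau\in\mathbb R}\big\{D(u;\tau)+\log\langle\tau\rangle\big\}.$$
The function $E^*$ is non-decreasing.

We have $\widehat\sigma(s)=F(1+s)/(1+s)$, where $F$ is the Dirichlet series of $f$. By Mertens' estimates,
$$\sum_p\frac{|p^{-1/V}-\mathbf 1_{\log p\le V}|}{p}\ll1\qquad(V\ge1).$$
The Euler product therefore gives
$$|\widehat\sigma(1/V+i\tau)|\ll Ve^{-D(V;\tau)}/\langle\tau\rangle\qquad(V\ge1).\tag{3·2}$$
The two sides have the same order when $f$ is completely multiplicative.

**Lemma 3.1.** *Let $k$ be $2\pi$-periodic, of bounded variation on a period, with mean value $\overline k$. For $\lambda\ne0$ and $\max(1,1/|\lambda|)\le a\le b$, we have*
$$\sum_{a<\log p\le b}\frac{k(\lambda\log p)}p=\overline k\log(b/a)+O_k\big(\omega(\lambda)\big).$$

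*Proof.* Lemma III.4.13 of [18] gives this with error $O_k\big(1/(|\lambda|a)+\langle\lambda\rangle e^{-\sqrt a}\big)$. It suffices to treat trivially the primes with $\log p\le\log^2(3+|\lambda|)$. ∎

By Cauchy's formula for the perimeter, the support function $k_S(\vartheta):=\max_{z\in S}\Re(ze^{-i\vartheta})$ has mean value $1-\kappa(S)$. Hence, for $f\in\mathcal M(S)$,
$$D(a,b;\tau)\ge\kappa(S)\log(b/a)-O\big(\omega(\tau)\big)\qquad\big(\max(1,1/|\tau|)\le a\le b\big).\tag{3·3}$$

**Lemma 3.2.** *For $f\in\mathcal M$, we have*
$$E^*(u)\le E^*(V)+\log(u/V)+O(1)\qquad(1\le V\le u),\tag{3·4}$$
$$\sigma(u)\ll e^{-E^*(u)/4}\qquad(u\ge0).\tag{3·5}$$
*If moreover $f\in\mathcal M(S)$ with $S$ admissible, then*
$$D(a;\tau)\ge\tfrac12\kappa(S)D(a;0)-O\big(\omega(\tau)\big)\qquad(a\ge1),\tag{3·6}$$
*and in particular $D(a;0)\ll_SE^*(a)+1$.*

*Proof.* Let $\tau$ realise $E^*(V)$. Average $D(u;\tau+t)+\log\langle\tau+t\rangle$ against the probability measure $V\,dt/\pi(1+V^2t^2)$. The average of $p^{-it}$ is $p^{-1/V}$. The result is thus at most $D(V;\tau)+\log(u/V)+\log\langle\tau\rangle+O(1)$, which proves (3·4).

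For (3·5), we use Halász's inequality in the form
$$\sigma(u)\ll(1+M)e^{-M}+T^{-1/2}+u^{-1},\qquad M:=\min_{|\tau|\le T}D(u;\tau),$$
valid for $u\ge2$ and $T\ge1$: see [19], Corollary 2.1, with $r=\mathbf 1$. Take $T:=e^{E^*(u)/2}$. Then $M\ge\frac12E^*(u)-\log2$. Since also $E^*(u)\le2\log u+O(1)$, we obtain (3·5). The case $u<2$ is trivial.

Finally, put $a_0:=\min\{a,\max(1,1/|\tau|)\}$. Then $D(a_0;\tau)=D(a_0;0)+O(1)$ and $D(a_0,a;0)\le2\log(a/a_0)+O(1)$. Applying (3·3) to $]a_0,a]$ gives (3·6). ∎

The next lemma is a Halász inequality for differences. It is important that $h$ may be much smaller than 1.

**Lemma 3.3.** *Let $f\in\mathcal M$, $\tau_0\in\mathbb R$ and $0<H\le h\le2H$. Suppose that $R:=u/H\ge e^2$ and $u\ge4\log R$. Put*
$$\Delta(v):=\sigma(v)-e^{ih\tau_0}\sigma(v-h),$$
*and let $H^*:=H$ if $\tau_0=0$, and $H^*:=\max(1,H)$ otherwise. Then*
$$u\,|\Delta(u)|\ll\sum_V\sup_{\tau\in\mathbb R}|\widehat\Delta(1/V+i\tau)|+H^*(\log R)^2,\tag{3·7}$$
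*where $V$ runs over the powers of 2 in $[\max(1,H),u]$.*

*Proof.* Write
$$f(n)\log n=\sum_{pd=n}f(p)f(d)\log p+\epsilon(n),\qquad|\epsilon(n)|\le2\sum_{p^j\|n,\ j\ge2}\log p^j.$$
Summing over $n\le e^v$, we get
$$v\sigma(v)=\sum_p\frac{f(p)\log p}p\,\sigma(v-\log p)+\rho(v),$$
where
$$\rho(v):=e^{-v}\sum_{n\le e^v}\epsilon(n)+\int_{-\infty}^v\sigma(t)e^{t-v}\,dt.$$
We have $\sum_{x-y<n\le x}|\epsilon(n)|\ll y+\sqrt x$ for $0<y\le x$. Hence $\rho(v)\ll1$ and $\rho(v)-\rho(v-h)\ll h+e^{-v/2}$.

Put $w:=2\log R$, so that $u\ge2w$ and $e^{-w}\le H$. By (3·1), we have $\Delta(v)\ll H^*$ for $v\ge w$. We subtract the identities at $v$ and $v-h$, the latter multiplied by $e^{ih\tau_0}$, and estimate the primes $p\le R^2$ trivially. This gives
$$v\Delta(v)=Q(v)+O(H^*w)\quad(v\ge2w),\qquad Q(v):=\sum_{p>R^2}\frac{f(p)\log p}p\,\Delta(v-\log p).\tag{3·8}$$

By the Brun–Titchmarsh inequality, $\sum_{\log p\in I}(\log p)/p\ll1/R$ for each interval $I\subset[w,\infty[$ of length $1/R$. The supremum of $|\Delta|$ on an interval is at most its mean plus its variation there. The variation of $\Delta$ on $]-\infty,u]$ is $\ll u=HR$. Therefore
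$$u\,|\Delta(u)|\ll\int_0^u|\Delta(v)|\,dv+H^*w.\tag{3·9}$$

Let $V_0$ be the least power of 2 that is at least $\max(2w,H)$. The range $[0,V_0]$ contributes $\ll H^*w$ to the integral. This is trivial if $H^*\ge1$. Otherwise $\tau_0=0$, and the contribution is at most $h$ times the variation of $\sigma$ on $]-\infty,V_0]$.

Now let $V$ be a power of 2 with $V_0\le V\le u$. Put $s:=1/V+i\tau$ and $P(s):=\sum_{p>R^2}f(p)(\log p)/p^{1+s}$. By (3·8), the Cauchy–Schwarz inequality and Plancherel's formula,
$$\int_V^{2V}|\Delta(v)|\,dv\ll\Big(\frac1V\int_{\mathbb R}|P(s)\widehat\Delta(s)|^2\,d\tau\Big)^{1/2}+H^*w.\tag{3·10}$$
Lemma 3.1 of [19] states that, for distinct real numbers $\lambda_n$,
$$\int_{-R}^R\Big|\sum_na_ne^{2\pi i\lambda_n\tau}\Big|^2d\tau\ll R\sum_n|a_n|^2\sum_{|\lambda_{n'}-\lambda_n|\le1/R}1.$$
With the Brun–Titchmarsh inequality, it shows that on any interval $I$ of length $2R$,
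$$\int_I|P(s)|^2\,d\tau\ll R\sum_{p>R^2}\frac{(\log p)^2}{p^{2+2/V}}\cdot\frac p{R\log p}\ll V.$$
For $|\tau|>R$, we use the trivial bound $\widehat\Delta(s)\ll V/|\tau|$. The first term on the right of (3·10) is thus $\ll\sup_\tau|\widehat\Delta(s)|+V/R$, and $V/R\le H$. There are $O(\log R)$ values of $V$, so (3·7) follows from (3·9). ∎

### 3·2. Summability of the Lipschitz constants

From now on we treat the two theorems together.

*Case I* (Theorem 1.1): $f\in\mathcal M(S)$. We put $\varphi:=\sigma$, $\kappa:=\kappa(S)$, $r:=1$, $E(u):=D(u;0)$ and $\tau_u:=0$.

*Case II* (Theorem 1.2): $f\in\mathcal M$. We put $\varphi:=|\sigma|$, $\kappa:=1-2/\pi=0.3633\ldots$, $r:=2$ and $E:=E^*$, and we let $\tau_u$ realise the minimum $E^*(u)$.

In both cases $r<1/\kappa$ and $E$ is non-decreasing. All constants depend only on $S$ in Case I, and are absolute in Case II.

**Proposition 3.4.** *There is a constant $c>0$ with the following property. To each $f$ one can attach numbers $g_H\ge0$, indexed by $H\in\{2^j:j\in\mathbb Z\}$, such that*
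$$\sum_Hg_H\ll1\tag{3·11}$$
*and such that, whenever $H\le h\le2H$, $R:=u/H\ge e^2$ and $u\ge4\log R$,*
$$\varphi(u)-\varphi(u-h)\ll\frac{g_H}{R^\kappa}+\frac1{R^{\kappa+c}}+(r-1)\frac{(\log R)^2}u.\tag{3·12}$$

*Proof.* Put $a:=\max(1,H)$. Let $W=W(a)\in[1,\infty]$ be the supremum of the powers of 2 such that $E(aW)\le E(a)+1$. Define
$$g_H:=\Big(\frac H{aW}\Big)^ce^{-cE(a)}.$$

The indices $H<1$ contribute $O(1)$ to (3·11). For each integer $n\ge0$, the indices $H\ge1$ with $n\le E(H)<n+1$ form a run of consecutive powers of 2. If this run is infinite, then $g_H=0$ on it. Otherwise $W\ge2^j$ at the index that lies $j$ places before the last one. The run thus contributes $\ll e^{-cn}$, and (3·11) follows.

We now apply Lemma 3.3 with $\tau_0:=\tau_u$. In both cases, $|\varphi(u)-\varphi(u-h)|\le|\Delta(u)|$. Fix $V\in[a,u]$ and $s=1/V+i\tau$, and put
$$\lambda:=|\tau-\tau_0|,\quad a':=\min\{V,\max(a,2/\lambda)\},\quad b:=\min(aW,V),\quad b':=\max(a',b).$$
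Then $E(b)\le E(a)+1$. If $a'<V$, then $a'\ge2/\lambda$. If $a'=V$, the intervals $]a',b']$ and $]b',V]$ are empty.

We have $\widehat\Delta(s)=(1-e^{-h(s-i\tau_0)})\widehat\sigma(s)$. For every $\theta\in[0,1]$,
$$|1-e^{-h(s-i\tau_0)}|\ll\min\{1,H(\lambda+1/V)\}\ll\frac a{a'}\Big(\frac{H\langle\lambda\rangle}a\Big)^\theta.\tag{3·13}$$
The second inequality is clear if $a'=a$. If $a'>a$, it follows from $a'(\lambda+1/V)\le3$.

*Case I.* By (1·1), we have $\sum_{a<\log p\le b}|1-f(p)|/p\le A$. Lemma 3.1 with $k=1-\cos$ therefore gives
$$D(a',b';\tau)\ge\log(b'/a')-O\big(\omega(\tau)\big).$$
We add (3·6), and (3·3) for the interval $]b',V]$. This yields
$$e^{-D(V;\tau)}\ll e^{-\kappa E(a)/2}\Big(\frac aV\Big)^\kappa\Big(\frac ab\Big)^{1-\kappa}\frac{a'}a\,e^{O(\omega(\tau))}.$$
Insert this into (3·2), and use (3·13) with $\theta:=(1+\kappa)/2$. The factor $\langle\tau\rangle^{\theta-1}e^{O(\omega(\tau))}$ is bounded. With $c:=\frac12\min(\kappa,1-\kappa)$, we obtain
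$$\widehat\Delta(s)\ll V\Big(\frac HV\Big)^\kappa\Big(\frac Hb\Big)^ce^{-cE(a)}.\tag{3·14}$$

*Case II.* Put $Z:=\langle\tau\rangle\langle\tau_0\rangle$ and $Y:=2+E(a)+\log Z$. Let $D_2$ denote the sum of the values of $D$ at $\tau$ and at $\tau_0$. By (3·4) and the choice of $\tau_0$,
$$\frac{e^{-D(V;\tau)}}{\langle\tau\rangle}\le e^{-E(V)}\ll\frac uV\,e^{-E(u)}\le\frac uV\,\frac{e^{-D(V;\tau_0)}}{\langle\tau_0\rangle}.$$
Hence
$$\frac{e^{-D(V;\tau)}}{\langle\tau\rangle}\ll\Big(\frac u{VZ}\Big)^{1/2}e^{-D_2(V)/2}.\tag{3·15}$$
We bound $D_2$ from below on three ranges.

First, $D_2(a)\ge\max\{0,2E(a)-\log Z\}$, so that
$$D_2(a)\ge\tfrac15E(a)-\tfrac1{10}\log Z.$$

Secondly, $|p^{-i\tau}+p^{-i\tau_0}|=2|\cos(\frac12\lambda\log p)|$. Lemma 3.1 thus gives
$$D_2(b',V)\ge2\kappa\log(V/b')-O(\log Y).$$

Thirdly, we claim that
$$D_2(a',b')\ge\tfrac9{10}\log(b'/a')-O(\log Y).$$
We may assume that $a'<b'=b$. By the definition of $\tau_b$, we have $D(a,b;\tau_b)\le E(b)-E(a)\le1$ and $\log\langle\tau_b\rangle\le E(a)+1$. Since $|1-z|^2\le2(1-\Re z)$ for $|z|\le1$, the Cauchy–Schwarz inequality gives
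$$\sum_{a'<\log p\le b}\frac{|f(p)-p^{i\tau_b}|}p\le\sqrt{2\log(b/a')+O(1)}\le\tfrac1{10}\log(b/a')+O(1).$$
One of $\tau,\tau_0$, say $\tau'$, satisfies $|\tau'-\tau_b|\ge\lambda/2\ge1/a'$. Lemma 3.1, applied to $1-\cos$ at the frequency $\tau'-\tau_b$, now proves the claim.

Inserting the three bounds into (3·15), we find
$$\frac{e^{-D(V;\tau)}}{\langle\tau\rangle}\ll\Big(\frac uV\Big)^{1/2}\frac{Y^{O(1)}e^{-E(a)/10}}{Z^{9/20}}\Big(\frac aV\Big)^\kappa\Big(\frac ab\Big)^{9/20-\kappa}\frac{a'}a.$$
We use (3·2), and (3·13) with $\theta:=2/5$, noting that $\langle\lambda\rangle\le Z$. With $c:=1/30<2/5-\kappa$, we obtain
$$\widehat\Delta(s)\ll(uV)^{1/2}\Big(\frac HV\Big)^\kappa\Big(\frac Hb\Big)^ce^{-cE(a)}.\tag{3·16}$$

*Summation over $V$.* Since $b\ge(V/u)\min(aW,u)$, we have
$$(H/b)^ce^{-cE(a)}\le(u/V)^c(g_H+R^{-c}).$$
Moreover $2c\le1-\kappa$ in Case I, and $2c\le\frac12-\kappa$ in Case II. So (3·14) and (3·16) both imply
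$$\widehat\Delta(s)\ll uR^{-\kappa}(V/u)^c(g_H+R^{-c}).$$
The sum in (3·7) is therefore geometric. If $H^*=H$, the last term of (3·7) is $u(\log R)^2/R\ll uR^{-\kappa-c}$. Otherwise we are in Case II and $H^*=1$. This proves (3·12). ∎

### 3·3. Approximation by functions of bounded variation

Longer increments are handled by convolution. Given $f\in\mathcal M$, $\tau\in\mathbb R$, $K\ge2$ and $X\ge K^3$, put
$$\beta_p:=\frac{|f(p)-p^{i\tau}|}p+\frac4{p^2},\qquad\Lambda_X:=\sum_{X/K^2<\log p\le2X}\beta_p,\qquad\Theta_X:=e^{\Lambda_X}-1,$$
$$\Pi_X:=\prod_{\log p\le X/K^2}\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{f(p^j)}{p^{j(1+i\tau)}}.$$
The factor of index $p$ in $\Pi_X$ has modulus at most 1, and differs from 1 by at most $\beta_p$.

**Lemma 3.5.** *There is a function $\Gamma_X$ on $[X,2X]$, of total variation at most $\Theta_X$ and with $|\Gamma_X-1|\le\Theta_X$, such that*
$$\sigma(u)=\frac{e^{i\tau u}}{1+i\tau}\,\Pi_X\Gamma_X(u)+O\Big(\frac{\langle\tau\rangle e^{\Lambda_X}}K\Big)\qquad(X\le u\le2X).$$

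*Proof.* Put $z:=X/K^2$. Define $f_0\in\mathcal M$ by $f_0(p^j):=f(p^j)p^{-ij\tau}$ if $\log p\le z$, and $f_0(p^j):=1$ otherwise. Write $f(n)n^{-i\tau}=(f_0*\psi)(n)$. Then $\psi$ is multiplicative and
$$|\psi(p^j)|\le2,\qquad\sum_{0<\log d\le2X}|\psi(d)|/d\le\Theta_X.$$
We take $\Gamma_X(u):=\sum_{\log d\le u}\psi(d)/d$.

We use the fundamental lemma of Kubilius' model ([18], chap. III.6). It implies that the law of the $e^z$-friable part of a random integer $n\le e^v$ is within $O(z/v)$, in total variation, of the law $d\mapsto d^{-1}\prod_{\log p\le z}(1-1/p)$. Thus $\sigma(v;f_0)=\Pi_X+O(z/v)$. For $f_1(n):=f_0(n)n^{i\tau}$, partial summation then gives
$$\sigma(v;f_1)=\frac{e^{i\tau v}}{1+i\tau}\,\Pi_X+O\Big(\frac{\langle\tau\rangle z}v\Big)\qquad(v>0).$$
Insert this into the identity
$$\sigma(u)=\sum_{\log d\le u}\frac{\psi(d)d^{i\tau}}d\,\sigma(u-\log d;f_1).$$
The terms with $\log d\le u-X/K$ produce an error $\ll\langle\tau\rangle e^{\Lambda_X}/K$. The others produce an error
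$$\ll\sum_{u-X/K<\log d\le u}\frac{|\psi(d)|}d\ll\frac{e^{\Lambda_X}}K.$$
The last step follows from the bound $\sum_{d\le y}|\psi(d)|\ll(y/\log y)\sum_{d\le y}|\psi(d)|/d$ of Halberstam and Richert [10]; see also [18], Theorem III.3.5. ∎

### 3·4. Completion of the argument

We may assume that $\varepsilon$ is small. Put $\mathcal L:=\log(1/\varepsilon)$ and $q:=1/\kappa$. Fix $q'$ and $\eta\in\,]0,1]$ such that
$$\max\{r,1/(\kappa+c)\}<q'<q,\qquad r(1+\eta)<q'.$$

Consider a finite family of $\varepsilon$-jumps $[u-h,u]\subset[0,\infty[$ of $\varphi$ with disjoint interiors. The last of them has an endpoint $U$ with $|\sigma(U)|\ge\varepsilon/2$. We discard that jump, so that all the others lie in $[0,U]$.

The variation of $\varphi$ on $[0,\varepsilon^{1-q'}]$ is $\ll\varepsilon^{1-q'}$. Hence only $O(\varepsilon^{-q'})$ jumps meet this interval, and we discard them too. Among the remaining jumps, we call *short* those with $h<\varepsilon^{q'}u$, and *long* the others.

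*Short jumps.* By (3·1), we have $h\ge\varepsilon/4$. Let $H$ be the power of 2 with $H\le h<2H$, and put $R:=u/H$. Then $R>\varepsilon^{-q'}$ and $\log R\ll\log u$, so Proposition 3.4 applies.

The second term in (3·12) is $o(\varepsilon)$, because $q'(\kappa+c)>1$. The third term is present only when $r=2$. It is then $o(\varepsilon)$, because $u>\varepsilon^{1-q'}$ and $q'>2$. Therefore $\varepsilon\ll g_HR^{-\kappa}$, that is,
$$u\ll H(g_H/\varepsilon)^q.$$
The jumps attached to a given $H$ have length at least $H$, so there are $\ll(g_H/\varepsilon)^q$ of them. By (3·11), the number of short jumps is $\ll\varepsilon^{-q}$.

*Long jumps.* By Lemma 3.2, we have $E(U)\ll\mathcal L$. With $\tau:=\tau_U$, it follows that
$$D(2U;\tau)+\log\langle\tau\rangle\ll\mathcal L.$$
We use §3·3 with this $\tau$ and with $K:=\langle\tau\rangle\varepsilon^{-3}$, so that $\log K\asymp\mathcal L$. Consider the blocks $[X,2X[$, where $X$ runs over the powers of 2 in $[1,U]$.

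Each prime occurs in $O(\mathcal L)$ of the sums $\Lambda_X$. The primes occurring in a given $\Lambda_X$ have reciprocal sum $O(\mathcal L)$. Using (1·1) in Case I, and the Cauchy–Schwarz inequality in Case II, we get
$$\sum_{K^3\le X\le U}\Lambda_X^r\ll\mathcal L^{r+1}.\tag{3·17}$$

Call a block *exceptional* if $X<K^3$ or $\Lambda_X>\eta\mathcal L$. By (3·17), there are $O(\mathcal L)$ exceptional blocks. On every other block, the error term of Lemma 3.5 is $O(\varepsilon^2)$. Call such a block *active* if $\Theta_X>\varepsilon/5$, and *quiet* otherwise. Note that at most two jumps have an endpoint in a given block without being contained in it.

A block contains at most $\varepsilon^{-q'}$ long jumps. So $O(\mathcal L\varepsilon^{-q'})$ long jumps have an endpoint in an exceptional block.

By Lemma 3.5, an active block contains $\ll\Theta_X/\varepsilon$ jumps. On such a block, $\varepsilon/5<\Theta_X\le\Lambda_X\varepsilon^{-\eta}$. By (3·17), the number of jumps with an endpoint in an active block is therefore
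$$\ll\sum_{X\ \mathrm{active}}(\Theta_X/\varepsilon)^r\ll\varepsilon^{-r(1+\eta)}\mathcal L^3\ll\varepsilon^{-q'}.$$

Finally, put $\pi_X:=\Pi_X$ in Case I and $\pi_X:=|\Pi_X/(1+i\tau)|$ in Case II. On a quiet block, $|\varphi-\pi_X|\le\varepsilon/4$. A jump with both endpoints in quiet blocks thus gives an $(\varepsilon/2)$-jump of the sequence $(\pi_X)$.

In Case I, this sequence has total variation at most $\sum_{\log p\le U}\beta_p\ll\mathcal L$. In Case II, it is monotone and bounded by 1. So there are $O(\mathcal L/\varepsilon)$ such jumps.

In total, there are $\ll\mathcal L\varepsilon^{-q'}\ll\varepsilon^{-q}$ long jumps. This proves (1·2) and (1·3).

### 3·5. Optimality

**Lemma 3.6.** *Let $0\le\kappa<1$, and let $\varphi$ be bounded, measurable and zero on $]-\infty,0[$. Suppose that*
$$\varphi(u)-\varphi(u-1)\ll u^{-\kappa}\quad(u>0),\qquad|\widehat\varphi(1/U+i)|\gg U^{1-\kappa}.$$
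*There is $\delta>0$, depending only on $\kappa$ and the implied constants, with the following property. If $U\ge2/\delta$, then $\varphi$ has $\gg U$ jumps of size at least $\delta U^{-\kappa}$, with disjoint interiors, in $[\delta U/2,U/\delta]$.*

*Proof.* Put $\Delta(u):=\varphi(u)-\varphi(u-1)$. Since $|1-e^{-1/U-i}|\gg1$, we have
$$\int_0^\infty|\Delta(u)|e^{-u/U}\,du\gg U^{1-\kappa}.$$
The sets where $u<\delta U$, where $u>U/\delta$, and where $|\Delta(u)|<\delta U^{-\kappa}$ together contribute $\ll\delta^{1-\kappa}U^{1-\kappa}$. On the remaining set, $\Delta(u)\ll(\delta U)^{-\kappa}$.

For a fixed small $\delta$, the remaining set therefore has measure $\gg U$. It then contains $\gg U$ points that are congruent modulo 1. ∎

Let $f$ be completely multiplicative, with $f(p)\in S$ chosen so that $\Re\{f(p)p^{-i}\}=k_S(\log p)$. Write $\kappa=\kappa(S)$. Lemma 3.1 gives $D(U;1)=\kappa\log U+O(1)$, whence $|\widehat\sigma(1/U+i)|\asymp U^{1-\kappa}$.

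Proposition 3.4 with $h=H=1$ gives $\sigma(u)-\sigma(u-1)\ll u^{-\kappa}$. Lemma 3.6 with $U:=(\delta/\varepsilon)^{1/\kappa}$ now shows that $J(\varepsilon;\sigma)\gg\varepsilon^{-1/\kappa}$. This completes the proof of Theorem 1.1.

When $S=\{-1,1\}$, the summatory function of this $f$ moves by steps $\pm1$. It therefore vanishes between any two points at which it has opposite signs. So each $\varepsilon$-jump of $\sigma$ contains an $(\varepsilon/2)$-jump of $|\sigma|$. This completes the proof of Theorem 1.2.

## 4. Proof of Theorem 1.3

### 4·1. Lemmas

A finite family of jumps involves only finitely many values of $f$, and finitely generated abelian groups are residually finite. We may therefore assume that $G$ is finite.

Let $\mathbb P$ and $\mathbb E$ refer to a uniformly distributed character $\xi$ of $G$. Put
$$f_\xi:=\xi\circ f,\qquad\sigma_\xi(u):=\sigma(u;f_\xi),\qquad d_\xi(u):=\sum_{\log p\le u}\frac{1-\Re f_\xi(p)}p.$$
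By orthogonality,
$$\nu(e^u;f,\gamma)=\mathbb E\big(\overline{\xi(\gamma)}\,\sigma_\xi(u)\big).\tag{4·1}$$

**Lemma 4.1.** *For $B\ge1$ and $u\ge0$, we have $\mathbb E\big(|\sigma_\xi(u)|\,\mathbf 1_{d_\xi(u)>B}\big)\ll B^{-1/2}$.*

*Proof.* We may assume that $u\ge1$, since otherwise $d_\xi(u)\le1$. For unimodular $\phi$, put
$$\|\phi\|^2:=\sum_{\log p\le u}\frac{|1-\phi(p)|^2}{2p}.$$
Then $\|\phi\phi'\|\le\|\phi\|+\|\phi'\|$. By Lemma 3.1,
$$\Phi(t):=\|n^{it}\|^2=\log\big(1+u\min(1,|t|)\big)+O\big(\omega(t)\big).\tag{4·2}$$

For an integer $M\ge1$, let $\mathcal A_M$ be the set of $\xi$ for which the quantity $E^*(u)$ attached to $f_\xi$ is at most $M$. For $\xi\in\mathcal A_M$, choose $\tau(\xi)$ with
$$\|f_\xi n^{-i\tau(\xi)}\|^2\le M,\qquad|\tau(\xi)|\le e^M.$$
Suppose that some $\xi\in\mathcal A_M$ has $d_\xi(u)>B$. Then $B\le2M+2\Phi(\tau(\xi))$.

Let $\xi_0\in\mathcal A_M$ maximise $|\tau(\cdot)|$. Assume that $\xi_0^{3k}\xi_1=\xi_2$, with $k\ge1$ and $\xi_1,\xi_2\in\mathcal A_M$. Put $t:=3k\tau(\xi_0)+\tau(\xi_1)-\tau(\xi_2)$. Then
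$$|\tau(\xi)|\le|t|\le5ke^M,\qquad\Phi(t)\le(3k+2)^2M.$$
By (4·2), we have $\Phi(\tau(\xi))\le\Phi(t)+O(\log2kM)$. Hence $B\ll k^2M$.

It follows that $\gg\sqrt{B/M}$ of the translates $\xi_0^{3j}\mathcal A_M$ are pairwise disjoint. In every case, then,
$$\mathbb P\big(\xi\in\mathcal A_M,\ d_\xi(u)>B\big)\ll\sqrt{M/B}.$$
By (3·5), the expectation in the statement is $\ll\sum_{M\ge1}e^{-M/4}\sqrt{M/B}$. ∎

**Lemma 4.2.** *Let $\mathcal B$ be a set of characters of probability $\alpha>0$, and let $a\in G$. Then*
$$\mathbb E\big(\mathbf 1_{\mathcal B}\,|1-\xi(a)|\big)\le\frac3\alpha\,\mathbb E\big(\mathbf 1_{\mathcal B}\,|1-\xi(a)|^2\big).$$

*Proof.* The value $\xi(a)$ is uniformly distributed on the $k$-th roots of unity, where $k$ is the order of $a$. If $k\le4/\alpha$, each non-zero value of $|1-\xi(a)|$ is at least $4/k\ge\alpha$, and the result is clear.

If $k>4/\alpha$, then $\mathbb P(|1-\xi(a)|\le\alpha/2)\le\alpha/4+1/k\le\alpha/2$. So the second moment $m_2$ on the right is at least $\alpha^3/8$. The left side is at most $\sqrt{\alpha m_2}\le\sqrt8\,m_2/\alpha$. ∎

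### 4·2. Completion of the argument

Take $B:=C/\varepsilon^2$, with $C$ so large that the expectation in Lemma 4.1 is at most $\varepsilon/8$. Put $\mathcal B(u):=\{\xi:d_\xi(u)\le B\}$. These sets decrease as $u$ grows.

Consider $N$ disjoint $\varepsilon$-jumps of the function (4·1). The last has an endpoint $U$ at which that function is at least $\varepsilon$, and the other $N-1$ lie in $[0,U]$. By (4·1) and Lemma 4.1, we have $\mathbb P(\mathcal B(U))\ge\varepsilon/2$.

Define $f^*_\xi\in\mathcal M$ by $f^*_\xi(p^j):=f_\xi(p^j)$ if $\log p\le U$ and $\xi\in\mathcal B(\log p)$, and $f_\xi^*(p^j):=1$ otherwise. Then
$$\sum_p\frac{|1-f_\xi^*(p)|^2}p\le2B,$$
and $\sigma(u;f^*_\xi)=\sigma_\xi(u)$ whenever $u\le U$ and $\xi\in\mathcal B(u)$. Put $L_\xi:=\sum_p|1-f^*_\xi(p)|/p$. Lemma 4.2, applied to each set $\mathcal B(\log p)$, gives
$$\mathbb E(L_\xi)\ll B/\varepsilon.\tag{4·3}$$

Apply Lemma 3.5 to $f^*_\xi$, with $\tau:=0$ and $K:=e^{25B}$. By the Cauchy–Schwarz inequality,
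$$\Lambda_X\le\sqrt{2B\{2\log K+O(1)\}}+O(1)=10B+O(1).$$
The error term is thus $O(e^{-B})$.

Define $\psi_\xi:=\Pi_X\Gamma_X$ on $[X,2X[$ for each power of two $X\ge K^3$, and $\psi_\xi:=\sigma(\cdot\,;f_\xi^*)$ before the first such block. The total variation of $\psi_\xi$ is
$$\ll K^3+\sum_X\Theta_X+\sum_p\beta_p\ll K^3+e^{10B}(\log K)(1+L_\xi)\ll K^3(1+L_\xi).$$

Now consider the function
$$u\mapsto\mathbb E\big(\overline{\xi(\gamma)}\,\mathbf 1_{\mathcal B(u)}(\xi)\,\psi_\xi(u)\big).$$
On $[0,U]$, it differs from (4·1) by at most $\varepsilon/8+O(e^{-B})\le\varepsilon/4$. For fixed $\xi$, the indicator is monotone in $u$ and $\psi_\xi$ is bounded. By (4·3), the total variation of the function is therefore $\ll K^3B/\varepsilon$. Hence $N\ll K^3B/\varepsilon^2$, which is the upper bound in (1·4).

For the lower bound, let $G$ be the group of $k$-th roots of unity, with $k$ large. Let $f$ be completely multiplicative, with $f(p)$ an element of $G$ nearest to $p^i$. Put $U:=e^{k^2}$. Then
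$$D(U;1)\le\frac{\pi^2}{2k^2}\big\{\log U+O(1)\big\}\ll1,$$
so that $|\widehat\sigma(1/U+i)|\gg U$.

Lemma 3.6 with $\kappa=0$ provides $\gg U$ disjoint $\delta$-jumps of $\sigma$, where $\delta>0$ is absolute. Since $m(x;f)=\sum_\gamma\gamma\,\nu(x;f,\gamma)$, each of them corresponds to a $(\delta/k)$-jump of one of the $k$ frequencies. Some frequency therefore has $\gg e^{k^2}/k$ such jumps. It remains to take $k:=\lfloor\delta/\varepsilon\rfloor$.

## 5. Proofs of the corollaries

### 5·1. Proof of Corollary 2.1

Put $q:=1/\kappa(S)$. By (1·2), any partition has $O(2^{jq})$ increments whose modulus lies in $[2^{-j},2^{1-j}]$. Their $t$-th powers sum to $\ll2^{j(q-t)}$. This is summable over $j\ge0$ when $t>q$.

Conversely, take the function of §3·5. Each range $[\delta U/2,U/\delta]$ contains $\gg U$ disjoint jumps of size $\gg U^{-1/q}$, so it contributes $\gg1$ to the sum of $q$-th powers. There are infinitely many disjoint such ranges. The $q$-variation is thus infinite, and so is the $t$-variation for $t\le q$.

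The same two arguments apply to the modulus.

### 5·2. Proof of Corollary 2.2

The function $\varrho_k(x;P)$ is the average of $m(x;\chi)$ over the $k$ characters modulo $P$ of order dividing $k$. An $\varepsilon$-jump of an average is an $\varepsilon$-jump of one of its terms. The upper bound therefore follows from Theorem 1.1, where $S$ consists of 0 and the $k$-th roots of unity, so that $\ell(S)=2k\sin(\pi/k)$.

For the lower bound, let $z(\vartheta)$ be a $k$-th root of unity nearest to $e^{i\vartheta}$, chosen periodically in $\vartheta$. Let $f$ be completely multiplicative, with $f(p):=z(\log p)$ for $p\nmid k$ and $f(p):=1$ for $p\mid k$. Put
$$\varphi(u):=\nu(e^u;f,1)=\frac1k\sum_{0\le j<k}\sigma(u;f^j).$$

Translating $\vartheta$ by $2\pi/k$ shows that $z(\vartheta)^je^{-i\vartheta}$ has mean value 0 when $j\ne1$. Lemma 3.1 and (3·2) then give $\widehat\sigma(1/U+i;f^j)\ll_k1$ for these $j$. For $j=1$, the modulus of this transform is $\asymp U^{1-\kappa_k}$.

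By Proposition 3.4, we also have $\varphi(u)-\varphi(u-1)\ll u^{-\kappa_k}$. Lemma 3.6 thus provides $\gg\varepsilon^{-1/\kappa_k}$ disjoint $\varepsilon$-jumps of $\nu(\cdot\,;f,1)$ in some finite interval $[1,y]$.

It remains to realise $f$ by a character. Let $\mathbb K$ be the $k$-th cyclotomic field, and let $\Gamma$ be the group generated by the primes up to $y$. The primes $p\nmid k$ are unramified in $\mathbb K$. An element of $\Gamma$ that is a $k$-th power in $\mathbb K$ therefore has valuation divisible by $k$ at each of them, and so lies in the kernel of $f$.

By Kummer theory and Chebotarev's theorem, there are then a prime $P>y$, with $P\equiv1\pmod k$, and a $k$-th power residue symbol modulo $P$ that agrees with $f$ on $\Gamma$. For this $P$, we have $\varrho_k(x;P)=\nu(x;f,1)$ on $[1,y]$.

### 5·3. Proof of Corollary 2.4

Write $\Psi(y)=\int e^{i\vartheta y}\,d\mu(\vartheta)$. The function in the statement equals
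$$\int_{\mathbb R}|m(x;e^{i\vartheta h})|^2\,d\mu(\vartheta).$$
By Corollary 2.1, the integrand has $t$-variation $O_t(1)$ for every $\vartheta$. Minkowski's inequality completes the proof.

## Bibliography

[1] J. Bourgain, Pointwise ergodic theorems for arithmetic sets, *Publ. Math. IHÉS* **69** (1989), 5–45.

[2] P.D.T.A. Elliott, Extrapolating the mean-values of multiplicative functions, *Indag. Math.* **51** (1989), 409–420.

[3] P.X. Gallagher, A large sieve density estimate near $\sigma=1$, *Invent. Math.* **11** (1970), 329–339.

[4] A. Granville, A.J. Harper & K. Soundararajan, A new proof of Halász's theorem, and its consequences, *Compos. Math.* **155** (2019), 126–163.

[5] A. Granville & K. Soundararajan, The spectrum of multiplicative functions, *Ann. of Math.* **153** (2001), 407–470.

[6] A. Granville & K. Soundararajan, Decay of mean values of multiplicative functions, *Canad. J. Math.* **55** (2003), 1191–1230.

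[7] G. Halász, Über die Mittelwerte multiplikativer zahlentheoretischer Funktionen, *Acta Math. Acad. Sci. Hungar.* **19** (1968), 365–403.

[8] G. Halász, On the distribution of additive and the mean values of multiplicative arithmetic functions, *Studia Sci. Math. Hungar.* **6** (1971), 211–233.

[9] G. Halász, On the distribution of additive arithmetic functions, *Acta Arith.* **27** (1975), 143–152.

[10] H. Halberstam & H.-E. Richert, On a result of R.R. Hall, *J. Number Theory* **11** (1979), 76–89.

[11] R.R. Hall, A sharp inequality of Halász type for the mean value of a multiplicative arithmetic function, *Mathematika* **42** (1995), 144–157.

[12] R.R. Hall & G. Tenenbaum, Effective mean value estimates for complex multiplicative functions, *Math. Proc. Camb. Phil. Soc.* **110** (1991), 337–351.

[13] K.-H. Indlekofer, On a quantitative form of Wirsing's mean-value theorem for multiplicative functions, *Publ. Math. Debrecen* **75** (2009), 105–121.

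[14] D. Lépingle, La variation d'ordre $p$ des semi-martingales, *Z. Wahrsch. Verw. Gebiete* **36** (1976), 295–316.

[15] H.L. Montgomery, A note on mean values of multiplicative functions, Report no. 17, Institut Mittag-Leffler, 1978.

[16] H.L. Montgomery, Zeros of approximations to the zeta function, in *Studies in Pure Mathematics*, Birkhäuser, 1983, 497–506.

[17] I.Z. Ruzsa, General multiplicative functions, *Acta Arith.* **32** (1977), 313–347.

[18] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, Graduate Studies in Mathematics 163, Amer. Math. Soc., 2015.

[19] G. Tenenbaum, Moyennes effectives de fonctions multiplicatives complexes, *Ramanujan J.* **44** (2017), 641–701; corrigendum, **51** (2020), 243–244.

[20] E. Wirsing, Das asymptotische Verhalten von Summen über multiplikative Funktionen II, *Acta Math. Acad. Sci. Hungar.* **18** (1967), 411–467.
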